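\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rms}{rms}

\title{Best rank-one approximation ratio of sign tensors\\ and tensor trains of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ratio of the spectral and Frobenius norms of a real $n\times\dots\times n$ tensor of order $d$ is at least $n^{-(d-1)/2}$. For fixed $d$, tensors with entries $\pm1$ attain this trivial bound up to a factor independent of $n$. We prove that this fails in large order: if $d$ is large enough in terms of $n$, every such tensor exceeds the trivial bound by a factor of at least $n^{1/4}/6$. A factor of $6\sqrt{n\ln n}$ is attainable in every order. The lower bound also holds for tensors with few small slices and for tensor trains of any fixed rank. It yields a stable form of Hurwitz's theorem: a multilinear map of large order that multiplies Euclidean norms up to a constant needs a target of dimension at least of order $n^{3/2}$. Whether the lower bound holds for all real tensors remains open.
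\end{abstract}

\section{Introduction}

The simplest way to compress a tensor is to replace it with a tensor of rank one. How much of the tensor survives depends on the ratio of two of its norms, and the tensors for which this ratio is smallest are the hardest to compress. The same extremal problem appears in the study of composition algebras, of multilinear forms with coefficients $\pm 1$, and of eigenvalues of hypergraphs.

Throughout, $n\geq2$, $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ is the standard basis of $\R^n$. We identify a tensor $T=(t_{i_1\dots i_d})\in(\R^n)^{\otimes d}$ with the $d$-linear form satisfying $T(e_{i_1},\dots,e_{i_d})=t_{i_1\dots i_d}$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the \emph{Frobenius product and norm} of vectors, matrices and tensors. The \emph{spectral norm} of $T$ is
\[
\|T\|_\infty\ :=\ \max_{\|x^1\|=\dots=\|x^d\|=1}|T(x^1,\dots,x^d)|,
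\]
and the squared relative error of a best rank-one approximation of $T$ is $1-\|T\|_\infty^2/\|T\|^2$. The minimum of $\|T\|_\infty/\|T\|$ over $T\ne 0$ is the \emph{best rank-one approximation ratio} $\mathcal A((\R^n)^{\otimes d})$ of Qi \cite{Qi}.

Let $\rms(T):=n^{-d/2}\|T\|$ be the root mean square of the entries. Some fibre $T(e_{i_1},\dots,e_{i_{d-1}},\cdot)$ has norm at least $\sqrt n\,\rms(T)$. This gives the trivial bound
\begin{equation}\label{eq:trivial}
\kappa(T)\ :=\ n^{\frac{d-1}{2}}\,\frac{\|T\|_\infty}{\|T\|}\ =\ \frac{\|T\|_\infty}{\sqrt n\,\rms(T)}\ \geq\ 1 .
\end{equation}
Li, Nakatsukasa, Soma and Uschmajew \cite{LNSU} showed that for $d\geq3$ equality is possible exactly when $n=2,4$ or $8$, as a consequence of Hurwitz's theorem. They also proved $\min\kappa\leq C\sqrt{d\ln d}$, and Kozhasov and Tonelli-Cueto \cite{KT} obtained this with $C=10$. So \eqref{eq:trivial} has the right order of magnitude for each fixed $d$. We ask whether it has the right order of magnitude uniformly in $d$, and answer negatively for several classes of tensors.

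\subsection{Sign tensors}

A \emph{sign tensor} has all entries in $\{-1,1\}$. Let $\Lambda(n,d)$ be the least spectral norm of a sign tensor in $(\R^n)^{\otimes d}$. Then $\Lambda(n,d)/\sqrt n$ is the least value of $\kappa$ on sign tensors. It is also the optimal constant in the Euclidean Kahane--Salem--Zygmund inequality for this format. Random signs give $\Lambda(n,d)\leq C\sqrt{nd\ln d}$, see \cite{TS}.

The closest earlier lower bound is due to Pellegrino and Raposo \cite{PR}. They characterized equality in $\Lambda(n,3)\geq\sqrt n$, and their results give, for $d\geq3$ and large $n$,
\[
\Lambda(n,d)\ \geq\ \Big(1+\frac{c}{(1+\log_2 n)^4}\Big)\sqrt n .
\]
We know of no earlier result that excludes $\Lambda(n,d)\leq C\sqrt n$ with an absolute constant $C$. Our main theorem shows that in large order even the exponent $1/2$ is wrong.

\begin{theo}\label{thm:sign}
For every $n\geq2$ there is $d_0(n)$ such that for all $d\geq d_0(n)$
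\begin{equation}\label{eq:main}
\frac16\,n^{3/4}\ \leq\ \Lambda(n,d)\ \leq\ 6n\sqrt{\ln n}.
\end{equation}
The upper bound holds for all $d\geq1$. In particular,
$\mathcal A((\R^n)^{\otimes d})\leq 6\sqrt{n\ln n}\;n^{-\frac{d-1}{2}}$ for all $d$.
\end{theo}

\begin{remark}
The lower bound improves on \eqref{eq:trivial} for $n>6^4$. We obtain $d_0(n)$ by compactness and give no estimate for it. We do not know the true exponent in \eqref{eq:main}.
\end{remark}

\subsection{Tensors with few small slices}

The lower bound does not need entries of equal modulus. A \emph{$k$-slice} of $T$ is one of the $n^{d-k}$ tensors $T(e_{i_1},\dots,e_{i_{d-k}},\cdot,\dots,\cdot)$ of order $k$. Thus $0$-slices are entries and $1$-slices are fibres.

\begin{theo}\label{thm:slices}
For all $n\geq2$ and $k\geq0$ there are $d_0(n,k)$ and $\varepsilon(n,k)>0$ with the following property. Let $d\geq d_0(n,k)$, $T\in(\R^n)^{\otimes d}$ and $\mu>0$. If the proportion of $k$-slices $T'$ of $T$ with $\rms(T')<\mu$ is less than $\varepsilon(n,k)$, then
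\[
\|T\|_\infty\ \geq\ \frac{\mu}{6}\,n^{3/4}.
\]
\end{theo}

\begin{remark}
Let $H\subseteq[n]^d$ be a hypergraph in which each $(i_1,\dots,i_{d-1})$ has exactly $s$ continuations $i_d$. Its second eigenvalue in the sense of Friedman and Wigderson \cite{FW} is $\|\mathbf 1_H-s/n\|_\infty$. A single fibre gives the lower bound $\sqrt{s(n-s)/n}$. For large $d$, Theorem~\ref{thm:slices} with $k=1$ multiplies this bound by $n^{1/4}/6$.
\end{remark}

The same method gives a form of Hurwitz's theorem that tolerates any constant distortion.

\begin{theo}\label{thm:hurwitz}
For every $n\geq2$ there is $d_1(n)$ such that, if $d\geq d_1(n)$ and a multilinear map $\Phi:(\R^n)^d\to\R^m$ satisfies
\begin{equation}\label{eq:distortion}
\|x^1\|\cdots\|x^d\|\ \leq\ \|\Phi(x^1,\dots,x^d)\|\ \leq\ c\,\|x^1\|\cdots\|x^d\|
\end{equation}
for all $x^1,\dots,x^d$, then $m\geq n^{3/2}/(36c^2)$. Conversely, for every $d$ there is such a map with $c=2$ and $m\leq Cn^2\ln n$, where $C$ is an absolute constant.
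\end{theo}

\subsection{Tensor trains}

A tensor has \emph{tensor-train rank at most $r$} if, for each $1\leq k<d$, the $n^k\times n^{d-k}$ matrix with rows $(i_1,\dots,i_k)$ and columns $(i_{k+1},\dots,i_d)$ formed by its entries has rank at most $r$, see \cite{Ose}. For these tensors we need no assumption on the entries or slices.

\begin{theo}\label{thm:train}
For all $n\geq2$ and $r\geq1$ there is $d_2(n,r)$ such that every nonzero $T\in(\R^n)^{\otimes d}$ of order $d\geq d_2(n,r)$ and tensor-train rank at most $r$ satisfies
\[
\kappa(T)\ \geq\ \frac16\,n^{1/4}.
\]
If $r\geq2^{n-1}$, then in every order there is such a tensor with $\kappa(T)\leq6\sqrt{n\ln n}$.
\end{theo}

\begin{remark}
We do not prove a lower bound for $\mathcal A((\R^n)^{\otimes d})$ itself. Our theorems do restrict any sequence of tensors with $n$ fixed, $d\to\infty$ and $\kappa\leq n^{1/4}/13$. Its tensor-train ranks must tend to infinity. Moreover, for each $k$, eventually a proportion at least $\varepsilon(n,k)$ of the $k$-slices must have root mean square below $\rms(T)/2$.
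\end{remark}

\subsection*{Organization}

All four theorems reduce to one problem that does not involve $d$: how small can a linear functional be on the spin group? Section~\ref{sec:prelim} collects the facts we need on Clifford algebras, isometries and semigroups. Section~\ref{sec:upper} contains the upper bounds, which are the easy part. Section~\ref{sec:lower} proves the lower bound on the spin group. Section~\ref{sec:large} extracts a Clifford module from tensors of growing order and bounded spectral norm, and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and records three auxiliary lemmas.

\subsection{Clifford algebras and spin groups}\label{sub:clifford}

We refer to \cite[Ch.~I]{LM} for the following standard facts. Let $\Cl\supset\R^n$ be the real Clifford algebra defined by $x^2=\|x\|^2$ for $x\in\R^n$. It has the basis $e_S=e_{a_1}\cdots e_{a_k}$, where $S=\{a_1<\dots<a_k\}\subseteq[n]$, which we declare orthonormal. The sets of even and of odd size span $\Cl^0$ and $\Cl^1$, respectively. The compact group $\Spin(n)\subset\Cl^0$ consists of all products of an even number of unit vectors.

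\begin{enumerate}
\item[(C1)] Every $g\in\Spin(n)$ has norm $1$. Indeed, left multiplication by $e_a$ is a signed permutation of the basis and an involution, hence symmetric. So left multiplication by a unit vector is a symmetric involution, hence orthogonal.

\item[(C2)] Every $g\in\Spin(n)$ is a product of exactly $2\lfloor n/2\rfloor$ unit vectors. This holds because a rotation is a product of an even number, at most $n$, of reflections, and the kernel of $\Spin(n)\to\mathrm{SO}(n)$ is $\{\pm1\}$.

\item[(C3)] The algebra $\Cl^0$ is the universal algebra on the generators $f_a=e_ae_n$, $a<n$, with relations $f_af_b+f_bf_a=-2\delta_{ab}$. Since $f_1^2=-1$, each $e_S\in\Cl^0$ is a product of the $f_a$.

\item[(C4)] Every $g\in\Spin(n)$ is a product of elements $xe_n$ with $\|x\|=1$. Indeed, $xy=(xe_n)(y'e_n)$, where $y'=e_nye_n$ is a vector with $\|y'\|=\|y\|$.

\item[(C5)] Let $\so(n)$ be the space of skew-symmetric matrices. For $X\in\so(n)$ put $\widehat X=\sum_{a<b}X_{ab}e_ae_b$. Then $\exp(\widehat X)\in\Spin(n)$. If $x,y$ are orthonormal and $X=x\wedge y:=xy^T-yx^T$, then $\widehat X=xy$ and $\widehat X^2=-1$.
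\end{enumerate}

For a linear functional $\ell$ on $\Cl^0$ we define
\[
\sigma(\ell)\ :=\ \max_{g\in\Spin(n)}|\ell(g)|,\qquad
\rms(\ell)\ :=\ \Big(2^{1-n}\sum_{|S|\text{ even}}\ell(e_S)^2\Big)^{1/2}.
\]

\begin{lem}\label{lem:net}
For $0<\delta<1$ there is a set $\mathcal N_\delta\subset\Spin(n)$ of size at most $(1+2n/\delta)^{n^2}$ with the following property. For each $g\in\Spin(n)$ there is $g'\in\mathcal N_\delta$ such that every linear map $L:\Cl^0\to\R^m$ satisfies
\[
\|L(g)-L(g')\|\ \leq\ \delta\max_{h\in\Spin(n)}\|L(h)\|.
\]
\end{lem}

\begin{proof}
The unit sphere has a $(\delta/n)$-net of size at most $(1+2n/\delta)^n$, see \cite[Cor.~4.2.13]{Ver}. Let $\mathcal N_\delta$ consist of the products of $2\lfloor n/2\rfloor$ points of this net. Write $g$ as in (C2) and replace its factors one at a time by nearest net points. Each step changes the value of $L$ by at most $(\delta/n)\max_h\|L(h)\|$.
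\end{proof}

\subsection{Isometries of Banach spaces}

The next lemma derives the Hurwitz--Radon relations without an inner product. It rests on the fact, usually attributed to Kakutani, that the identity is an extreme point of the set of contractions.

\begin{lem}\label{lem:HR}
Let $W$ be a real Banach space. Let $J$ be a linear map from $\R^n$ to the operators on $W$ with operator norm $\|J(x)\|_{\mathrm{op}}\leq\|x\|$. Suppose that each $J_a:=J(e_a)$ is a surjective isometry and that $J_n=I$. Then
\[
J_aJ_b+J_bJ_a\ =\ -2\delta_{ab}I\qquad\text{for all }a,b<n.
\]
\end{lem}

\begin{proof}
First, $\|I\pm N\|_{\mathrm{op}}\leq1$ implies $N=0$. Indeed, let $\lambda$ be an extreme point of the unit ball of $W^*$. Both $\lambda\pm\lambda\circ N$ lie in that ball, so $\lambda\circ N=0$. By the Krein--Milman theorem in the weak$^*$ topology, such $\lambda$ separate the points of $W$.

Next, let $U$ be a surjective isometry with $\|I\pm U\|_{\mathrm{op}}\leq\sqrt2$. The operators
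\[
\tfrac12(I+U)^2=U+\tfrac12(I+U^2),\qquad -\tfrac12(I-U)^2=U-\tfrac12(I+U^2)
\]
are contractions. Multiplying by $U^{-1}$ and applying the first step gives $U^2=-I$.

This applies to $U=J_a^{-1}J_b$ for any $a\neq b$, because $I\pm U=J_a^{-1}J(e_a\pm e_b)$. Taking $a=n$ gives $J_b^2=-I$ for $b<n$. For distinct $a,b<n$ we then get $(J_aJ_b)^2=-I$, so $J_aJ_b=-(J_aJ_b)^{-1}=-J_bJ_a$.
\end{proof}

\subsection{Compact semigroups}

We use the following classical fact, see \cite[Chs.~1--2]{HS}. A short proof is recalled in the appendix.

\begin{lem}\label{lem:ellis}
Let $\mathcal E$ be a nonempty semigroup with a compact Hausdorff topology in which $R'\mapsto R'R$ is continuous for each $R\in\mathcal E$. Then there is $P\in\mathcal E$ such that $P^2=P$ and $P\mathcal EP$ is a group with identity $P$.
\end{lem}

\section{Upper bounds}\label{sec:upper}

The extremal tensors of \cite{LNSU} for $n=2,4,8$ come from multiplication in a composition algebra. We multiply in the Clifford algebra instead and then apply a random linear map. The product always lies in $\Spin(n)$, so the size of the net does not depend on $d$. The next two propositions give the upper bounds in Theorems~\ref{thm:sign}, \ref{thm:hurwitz} and~\ref{thm:train}.

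\begin{prop}\label{prop:upper}
For all $n\geq2$ and $d\geq1$ there is a sign tensor $T\in(\R^n)^{\otimes d}$ of tensor-train rank at most $2^{n-1}$ with $\|T\|_\infty\leq6n\sqrt{\ln n}$.
\end{prop}

\begin{prop}\label{prop:upper2}
For all $n\geq2$ and $d\geq1$ there is a multilinear map satisfying \eqref{eq:distortion} with $c=2$ and $m\leq Cn^2\ln n$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let the values $\ell(e_S)$ be independent uniform signs and put $t=3n\sqrt{\ln n}$. By (C1) and Hoeffding's inequality, $|\ell(g)|>t$ has probability at most $2e^{-t^2/2}$ for each $g\in\Spin(n)$. Since $1+4n\leq n^4$, the probability that this happens for some $g\in\mathcal N_{1/2}$ is at most
\[
2\,n^{4n^2}\,n^{-9n^2/2}\ <\ 1.
\]
By Lemma~\ref{lem:net}, some choice of signs therefore has $\sigma(\ell)\leq t+\sigma(\ell)/2$, that is, $\sigma(\ell)\leq2t$. Put
\begin{equation}\label{eq:cliffordtensor}
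T(x^1,\dots,x^d)\ :=\ \ell\big((x^1e_n)(x^2e_n)\cdots(x^de_n)\big).
\end{equation}
The entries of $T$ are of the form $\pm\ell(e_S)$, and $\|T\|_\infty\leq\sigma(\ell)$. The first $k$ arguments enter \eqref{eq:cliffordtensor} only through an element of $\Cl^0$, which bounds the tensor-train rank by $\dim\Cl^0=2^{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper2}]
Let the values $L(e_S)\in\R^m$ be independent centered Gaussian vectors with covariance $I/m$. By (C1), each $L(g)$ with $g\in\Spin(n)$ has the same distribution. So $\|L(g)\|\notin[7/8,9/8]$ has probability at most $2e^{-c'm}$, where $c'>0$ is absolute, see \cite[Thm.~3.1.1]{Ver}. For a suitable $m\leq Cn^2\ln n$ there is thus an $L$ with $7/8\leq\|L\|\leq9/8$ on $\mathcal N_{1/8}$.

By Lemma~\ref{lem:net}, the maximum $M$ of $\|L(g)\|$ on $\Spin(n)$ satisfies $M\leq9/8+M/8$, so $M\leq9/7$. The minimum is at least $7/8-M/8\geq5/7$. Now use \eqref{eq:cliffordtensor} with $\frac75L$ in place of $\ell$.
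\end{proof}

\section{Lower bounds on the spin group}\label{sec:lower}

In this section we prove the estimate responsible for the exponent $3/4$.

\begin{theo}\label{thm:spin}
For $n\geq2$, every nonzero linear functional $\ell$ on $\Cl^0$ satisfies
\[
\sigma(\ell)\ >\ \frac16\,n^{3/4}\,\rms(\ell).
\]
\end{theo}

The proof looks at a maximum of an auxiliary function on the group. The second-order condition there produces a nonnegative quadratic form on $\so(n)$ that dominates a large skew-symmetric tensor of order three. We first show that such a tensor cannot be too large.

\subsection{An inequality for skew-symmetric tensors of order three}

We call a quadratic form $Q$ on $\so(n)$ \emph{normalized} if $Q(x\wedge y)=1$ for all orthonormal $x,y$. An example is $Q(X)=\|X\|^2/2$. Any other differs from this one by a $4$-form, as in Thorpe's work on curvature operators \cite{Tho}. For a tensor $\psi$ of order three, we write $\psi_a$ for the matrix $(\psi_{abc})_{b,c}$.

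\begin{prop}\label{prop:threeform}
Let $Q$ be a nonnegative normalized quadratic form, and let $\psi\in(\R^n)^{\otimes3}$ be totally skew-symmetric. If
\begin{equation}\label{eq:domination}
\sum_{a=1}^n\langle\psi_a,X\rangle^2\ \leq\ 4Q(X)\qquad\text{for all }X\in\so(n),
\end{equation}
then $\|\psi\|^2\leq2n^{3/2}+3n$.
\end{prop}

\begin{remark}
Comparing traces in \eqref{eq:domination} only gives $\|\psi\|^2\leq n(n-1)$. We gain a factor of order $\sqrt n$ by regrouping the four indices of $Q$ and using positivity a second time. This is similar in spirit to the Krein conditions for strongly regular graphs \cite{CGS}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:threeform}]
Write $4Q(X)=\sum_\mu\langle\xi_\mu,X\rangle^2$ with finitely many $\xi_\mu\in\so(n)$, and put
$q_{ijkl}=\sum_\mu(\xi_\mu)_{ij}(\xi_\mu)_{kl}$.
We have $\langle\xi_\mu,x\wedge y\rangle=2x^T\xi_\mu y$. Since $Q$ is normalized, for all $x,y\in\R^n$
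\[
\sum_{i,j,k,l}q_{ijkl}\,x_iy_jx_ky_l\ =\ Q(x\wedge y)\ =\ \|x\|^2\|y\|^2-\langle x,y\rangle^2.
\]
The tensor $q_{ijkl}+q_{ilkj}$ is symmetric in $j,l$ and in $i,k$. Comparing coefficients gives
\[
q_{ijkl}+q_{ilkj}\ =\ 2\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk}.
\]
Exchange $k$ and $l$ and use the skew-symmetry of $q$ in its last two indices. This yields
\begin{equation}\label{eq:crossing}
q_{ijkl}\ =\ \delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}-2\delta_{il}\delta_{jk}-q_{ikjl}.
\end{equation}

For an arbitrary $n\times n$ matrix $Y$ define
\[
B(Y)\ :=\ \sum_\mu\tr\big(\xi_\mu Y\xi_\mu^TY^T\big)\ =\ \sum_{i,j,k,l}q_{ijkl}Y_{ik}Y_{jl}.
\]
By \eqref{eq:crossing} and $|\tr(Y^2)|\leq\|Y\|^2$,
\begin{equation}\label{eq:B}
B(Y)\ =\ \|Y\|^2+(\tr Y)^2-2\tr(Y^2)-\sum_\mu\langle\xi_\mu,Y\rangle^2\ \leq\ 3\|Y\|^2+(\tr Y)^2.
\end{equation}
Two special cases of the equality in \eqref{eq:B} are
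\begin{equation}\label{eq:Bspecial}
\sum_\mu\|\xi_\mu\|^2=B(I)=n(n-1),\qquad B(X)=3\|X\|^2-4Q(X)\quad\text{for }X\in\so(n).
\end{equation}

Let $G$ be the Gram matrix $G_{ab}=\langle\psi_a,\psi_b\rangle$, so that $\tr G=\|\psi\|^2$. The total skew-symmetry of $\psi$ gives
\[
\Big(\sum_a\psi_a\psi_a^T\Big)_{bc}=\sum_{a,j}\psi_{abj}\psi_{acj}=\sum_{a,j}\psi_{baj}\psi_{caj}=G_{bc}.
\]
Consequently,
\begin{equation}\label{eq:products}
\sum_{a,b}\|\psi_a^T\psi_b\|^2=\Big\|\sum_a\psi_a\psi_a^T\Big\|^2=\|G\|^2,\qquad
\sum_{a,b}\big(\tr\psi_a^T\psi_b\big)^2=\|G\|^2.
\end{equation}

Now put $Z_\mu=\sum_a\psi_a\xi_\mu\psi_a^T$. By \eqref{eq:Bspecial}, and by \eqref{eq:domination} applied to each $X=\psi_a$,
\[
-\sum_\mu\langle Z_\mu,\xi_\mu\rangle\ =\ -\sum_aB(\psi_a)\ =\ \sum_a4Q(\psi_a)-3\tr G\ \geq\ \|G\|^2-3\tr G.
\]
By \eqref{eq:B} and \eqref{eq:products},
\[
\sum_\mu\|Z_\mu\|^2\ =\ \sum_{\mu,a,b}\tr\big(\xi_\mu\,\psi_a^T\psi_b\,\xi_\mu^T\,\psi_b^T\psi_a\big)\ =\ \sum_{a,b}B(\psi_a^T\psi_b)\ \leq\ 4\|G\|^2.
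\]
The Cauchy--Schwarz inequality and \eqref{eq:Bspecial} now give $\|G\|^2-3\tr G\leq2n\|G\|$. Since $\tr G\leq\sqrt n\,\|G\|$, we obtain $\|G\|\leq2n+3\sqrt n$, and then $\tr G\leq2n^{3/2}+3n$.
\end{proof}

\subsection{The second-order condition at a maximum}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Write $\sigma=\sigma(\ell)$ and $\nu=\rms(\ell)>0$. Let $\mathcal O=\Spin(n)e_n\subset\Cl^1$ be the compact set of products of an odd number of unit vectors. For $h\in\Cl^1$ define a vector $v(h)$ and a totally skew-symmetric tensor $\varphi(h)$, both linear in $h$, by
\[
v(h)_a=\ell(he_a),\qquad
\varphi(h)_{abc}=\begin{cases}\ell(he_ae_be_c)&\text{if $a,b,c$ are distinct},\\0&\text{otherwise.}\end{cases}
\]
For $h\in\mathcal O$ we have
\begin{equation}\label{eq:vbound}
\|v(h)\|\ =\ \max_{\|x\|=1}\ell(hx)\ \leq\ \sigma.
\end{equation}
Right multiplication by $e_a$ or by $e_ae_be_c$ maps the odd basis elements bijectively onto the even ones, up to signs. Averaging over $h=e_S$ with $|S|$ odd therefore gives
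\begin{equation}\label{eq:averages}
\sigma^2\ \geq\ n\nu^2,\qquad M:=\max_{h\in\mathcal O}\|\varphi(h)\|^2\ \geq\ n(n-1)(n-2)\,\nu^2.
\end{equation}
The first inequality proves the theorem for $n<6^4$. From now on, let $n\geq6^4$.

We need a point at which a second-order condition holds and $\varphi$ is still large. Consider the linear map
\[
L(h)\ :=\ \Big(v(h),\ \sqrt{2\sigma^2/M}\;\varphi(h)\Big)\ \in\ \R^n\oplus(\R^n)^{\otimes3},
\]
and fix $h\in\mathcal O$ that maximizes $\|L(h)\|$. Write $v=v(h)$ and $\varphi=\varphi(h)$. By \eqref{eq:vbound} and the definition of $M$,
\begin{equation}\label{eq:atmax}
2\sigma^2\leq\|L(h)\|^2\leq3\sigma^2,\qquad\text{and hence}\qquad\|\varphi\|^2\geq M/2.
\end{equation}

For $X\in\so(n)$, the curve $h\exp(t\widehat X)$ stays in $\mathcal O$ by (C5). The second derivative of $\|L\|^2$ along this curve is nonpositive at $t=0$, that is,
\[
\|L(h\widehat X)\|^2+\langle L(h),L(h\widehat X^2)\rangle\ \leq\ 0.
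\]
So the quadratic form
\[
Q_0(X)\ :=\ -\frac{\langle L(h),L(h\widehat X^2)\rangle}{\|L(h)\|^2}
\]
is nonnegative, and by \eqref{eq:atmax} it satisfies
\begin{equation}\label{eq:secondorder}
\|v(h\widehat X)\|^2\ \leq\ \|L(h\widehat X)\|^2\ \leq\ 3\sigma^2Q_0(X).
\end{equation}
It is also normalized, because $\widehat X^2=-1$ when $X=x\wedge y$ with $x,y$ orthonormal.

We next compute $v(h\widehat X)$. Using $e_be_ae_a=e_b$ and $e_ae_ce_a=-e_c$ for $b,c\neq a$, we find
\[
v(h\widehat X)_a\ =\ \sum_{b<c}X_{bc}\,\ell(he_be_ce_a)\ =\ \tfrac12\langle\varphi_a,X\rangle-(Xv)_a.
\]
Put $Q_1(X)=\|X\|^2/2$. The nonzero singular values of $X$ come in pairs, so $\|Xv\|^2\leq\sigma^2Q_1(X)$. Together with \eqref{eq:secondorder} and the Cauchy--Schwarz inequality, this gives
\[
\frac14\sum_a\langle\varphi_a,X\rangle^2\ \leq\ \sigma^2\Big(\sqrt{3Q_0(X)}+\sqrt{Q_1(X)}\Big)^2\ \leq\ 4\sigma^2\big(Q_0(X)+Q_1(X)\big).
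\]
Thus \eqref{eq:domination} holds for $\psi=\varphi/(\sqrt8\,\sigma)$ and the nonnegative normalized form $Q=(Q_0+Q_1)/2$. Proposition~\ref{prop:threeform}, \eqref{eq:averages} and \eqref{eq:atmax} yield
\[
\tfrac12\,n(n-1)(n-2)\,\nu^2\ \leq\ \|\varphi\|^2\ \leq\ 8\sigma^2\big(2n^{3/2}+3n\big).
\]
For $n\geq6^4$ we have $(n-1)(n-2)\geq0.99\,n^2$ and $48\leq\frac43\sqrt n$. Therefore
\[
\frac{\sigma^2}{\nu^2}\ \geq\ \frac{(n-1)(n-2)}{32\sqrt n+48}\ \geq\ 0.0297\,n^{3/2}\ >\ \frac{n^{3/2}}{36}.\qedhere
\]
\end{proof}

\section{Lower bounds for large $d$}\label{sec:large}

In this section we transfer Theorem~\ref{thm:spin} to tensors of large order. For $\mathbf i\in[n]^k$ we abbreviate $(e_{i_1},\dots,e_{i_k})$ to $e_{\mathbf i}$.

\subsection{From tensors to Clifford modules}

Fix $m\geq1$. Let $V$ be the Banach space of sequences $F=(F_k)_{k\geq0}$, where $F_k=(F_{k,1},\dots,F_{k,m})$ is an $m$-tuple of $k$-linear forms on $\R^n$, with finite norm
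\[
\|F\|_V\ :=\ \sup_{k,j}\|F_{k,j}\|_\infty.
\]
In particular, $F_0\in\R^m$. Let $\tau$ be the topology of convergence of each $F_k$ separately. Closed balls of $V$ are $\tau$-compact by Tychonoff's theorem.

\begin{prop}\label{prop:module}
Let $K\subseteq\R^m$ be closed. Suppose that $F\in V$ satisfies $\|F\|_V\leq s$ and $F_k(e_{\mathbf i})\in K$ for all $k\geq0$ and $\mathbf i\in[n]^k$. Then there are linear functionals $\ell_1,\dots,\ell_m$ on $\Cl^0$ with
\[
\sigma(\ell_j)\leq s\ \text{ for all }j,\qquad\big(\ell_1(e_S),\dots,\ell_m(e_S)\big)\in K\ \text{ for all $S$ of even size}.
\]
\end{prop}

\begin{prop}\label{prop:finite}
For all $n\geq2$ and $m\geq1$ there is an integer $w=w(n,m)\geq2$ with the following property. Let $(p_1,\dots,p_m)$ be a probability vector, and let $T_1,\dots,T_m\in(\R^n)^{\otimes w}$ satisfy
\[
\sum_{j=1}^mp_j\,T_j(e_{\mathbf i})^2\ \geq\ 1-\frac1w\qquad\text{for all }\mathbf i\in[n]^w.
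\]
Then $\max_j\|T_j\|_\infty>n^{3/4}/6$.
\end{prop}

\begin{remark}
Substituting a basis vector into the first argument is a contraction of $V$, but it is not invertible. After compression by a minimal idempotent it becomes invertible, and Lemma~\ref{lem:HR} applies. This use of minimal idempotents is borrowed from Ramsey theory, see Furstenberg and Katznelson \cite{FK}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:module}]
For $x\in\R^n$ define $D_x:V\to V$ by $(D_xG)_k=G_{k+1}(x,\cdot,\dots,\cdot)$. This operator is $\tau$-continuous, depends linearly on $x$, and has norm at most $\|x\|$. The set
\[
\mathcal K\ :=\ \big\{G\in V:\ \|G\|_V\leq s,\ \ G_k(e_{\mathbf i})\in K\text{ for all }k\geq0,\ \mathbf i\in[n]^k\big\}
\]
is $\tau$-closed, contains $F$, and is invariant under $D_{e_1},\dots,D_{e_n}$.

Give the set of all linear contractions of $V$ the topology of pointwise $\tau$-convergence. It is a closed subset of a product of $\tau$-compact balls, hence compact and Hausdorff. Let $\Sigma$ be the semigroup generated by $D_{e_1},\dots,D_{e_n}$, and let $\mathcal E$ be its closure. The map $R'\mapsto R'R$ is continuous for every contraction $R$. The map $R'\mapsto RR'$ is continuous for $R\in\Sigma$. The second fact gives $\Sigma\mathcal E\subseteq\mathcal E$, and then the first gives $\mathcal E\mathcal E\subseteq\mathcal E$. Since $\mathcal K$ is closed, it is invariant under $\mathcal E$.

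Take $P\in\mathcal E$ as in Lemma~\ref{lem:ellis}. Then $W:=PV$ is the range of a bounded projection, so it is a Banach space, and $P$ is the identity on it. The restrictions to $W$ of the elements of $P\mathcal EP$ form a group $\Gamma$ of contractions. Hence they are surjective isometries of $W$. They preserve the set $\mathcal K\cap W$, which contains $PF$.

For $x\in\R^n$ let $A(x)$ be the restriction of $PD_xP$ to $W$. Then $A(e_a)\in\Gamma$ for all $a$. The linear map $J(x):=A(e_n)^{-1}A(x)$ satisfies the hypotheses of Lemma~\ref{lem:HR}. By that lemma and (C3), there is a representation $\pi$ of the algebra $\Cl^0$ on $W$ with $\pi(f_a)=J(e_a)$ for $a<n$. Since $e_ne_n=1$ and $J(e_n)=I$, we have
\[
\pi(xe_n)=J(x)\qquad\text{for all }x\in\R^n.
\]
By (C4), $\pi(g)$ is a contraction for every $g\in\Spin(n)$. By (C3), $\pi(e_S)\in\Gamma$ for every $S$ of even size. Define
\[
\big(\ell_1(u),\dots,\ell_m(u)\big)\ :=\ \big(\pi(u)PF\big)_0\in\R^m,\qquad u\in\Cl^0.
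\]
Then $|\ell_j(g)|\leq\|PF\|_V\leq s$ for $g\in\Spin(n)$. The value at $e_S$ lies in $K$ because $\pi(e_S)PF\in\mathcal K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Put $s=n^{3/4}/6$. Suppose that for every $w\geq2$ there are $p^{(w)}$ and $T_1^{(w)},\dots,T_m^{(w)}$ that satisfy the hypothesis and have $\|T_j^{(w)}\|_\infty\leq s$ for all $j$. Define
\begin{equation}\label{eq:padding}
F^{(w)}_{k,j}(x^1,\dots,x^k)\ :=\ T_j^{(w)}(x^1,\dots,x^k,e_n,\dots,e_n)\quad\text{for }k\leq w,
\end{equation}
and $F^{(w)}_{k,j}=0$ for $k>w$. By a diagonal argument, along some subsequence $p^{(w)}\to p$ and $F^{(w)}\to F$ in $\tau$. The limit $F$ satisfies the hypotheses of Proposition~\ref{prop:module} with
\[
K\ =\ \Big\{z\in\R^m:\ \sum_jp_jz_j^2\geq1\Big\}.
\]
We obtain functionals with $\sigma(\ell_j)\leq s$ and $\sum_jp_j\ell_j(e_S)^2\geq1$ for all $S$ of even size. Averaging over $S$ shows that $\rms(\ell_j)\geq1$ for some $j$. This contradicts Theorem~\ref{thm:spin}.
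\end{proof}

\begin{remark}
For sign tensors the reduction loses nothing:
\[
\lim_{d\to\infty}\Lambda(n,d)\ =\ \min\big\{\sigma(\ell):\ \ell(e_S)=\pm1\text{ for all $S$ of even size}\big\}.
\]
Indeed, $\Lambda(n,d)$ is nondecreasing in $d$, because slices of sign tensors are sign tensors. It is at most the right-hand side by \eqref{eq:cliffordtensor}. For the reverse inequality, apply \eqref{eq:padding} to optimal sign tensors, pass to a limit, and use Proposition~\ref{prop:module} with $m=1$ and $K=\{-1,1\}$.
\end{remark}

\subsection{Proofs of the main theorems}

The upper bounds were proved in Section~\ref{sec:upper}, so only the lower bounds remain.

\begin{proof}[Proof of Theorems~\ref{thm:sign} and~\ref{thm:slices}]
Theorem~\ref{thm:sign} is the case $k=0$, $\mu=1$ of Theorem~\ref{thm:slices}. To prove the latter, put
\[
m=n^k,\qquad w=w(n,m),\qquad d_0(n,k)=w+k,\qquad\varepsilon(n,k)=n^{-w}.
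\]
Sort the $k$-slices into groups according to $(i_{w+1},\dots,i_{d-k})$. Each group has $n^w$ members, so in some group every slice has root mean square at least $\mu$. Fix the indices $i_{w+1},\dots,i_{d-k}$ of this group. The $m$ choices of the last $k$ indices of $T/\mu$ then give tensors $T_1,\dots,T_m$ of order $w$ with $\frac1m\sum_jT_j(e_{\mathbf i})^2\geq1$ for all $\mathbf i\in[n]^w$. By Proposition~\ref{prop:finite},
\[
\|T\|_\infty/\mu\ \geq\ \max_j\|T_j\|_\infty\ >\ n^{3/4}/6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}]
Since $c\geq1$, we may assume $m\leq n^2$. Put $d_1(n)=\max_{m\leq n^2}w(n,m)$. Set all but the first $w(n,m)$ arguments of $\Phi$ equal to $e_n$, and let $T_1,\dots,T_m$ be the coordinates of the resulting map, multiplied by $\sqrt m$. By \eqref{eq:distortion}, $\frac1m\sum_jT_j(e_{\mathbf i})^2\geq1$ and $\|T_j\|_\infty\leq c\sqrt m$. Proposition~\ref{prop:finite} gives $c\sqrt m>n^{3/4}/6$.
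\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:train}]
Put
\[
s=n^{3/4}/6,\qquad m=\tbinom{r+1}{2}+1,\qquad w=w(n,m),\qquad N=\lceil n^ww^2s^4\rceil,
\]
and $d_2(n,r)=Nw+1$. Let $T$ be as in the theorem, scaled so that $\rms(T)=1$. Suppose for a contradiction that $\|T\|_\infty\leq s$.

We first find $w$ consecutive indices along which no slice is small. Let $(i_1,\dots,i_d)$ be uniform in $[n]^d$, and consider the martingale
\[
M_k\ :=\ \E\big[\,t_{i_1\dots i_d}^2\ \big|\ i_1,\dots,i_k\,\big].
\]
It satisfies $\E M_k=1$ and $0\leq M_k\leq s^2$. Its increments are orthogonal, so there is $k\in\{0,w,\dots,(N-1)w\}$ with $\E(M_{k+w}-M_k)^2\leq s^4/N$. Let $\Delta=\Delta(i_1,\dots,i_k)$ be the maximum of $|M_{k+w}-M_k|$ over the $n^w$ values of $(i_{k+1},\dots,i_{k+w})$. Then
\[
\E\Delta^2\ \leq\ n^ws^4/N\ \leq\ w^{-2},\qquad\text{so}\qquad\E(M_k-\Delta)\ \geq\ 1-1/w.
\]
We can therefore fix $i_1,\dots,i_k$ so that $M_{k+w}\geq1-1/w$ for every choice of $i_{k+1},\dots,i_{k+w}$.

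Next we reduce to $m$ scalar forms. Put $\mathcal I=[n]^{d-k-w}$ and
\[
\Phi(x^1,\dots,x^w)\ :=\ T(e_{i_1},\dots,e_{i_k},x^1,\dots,x^w,\cdot,\dots,\cdot)\ \in\ \R^{\mathcal I}.
\]
By the rank assumption, $\Phi$ takes values in a subspace $U$ of dimension at most $r$. The quadratic forms on $U$ form a space of dimension at most $m-1$. By Carath\'eodory's theorem there are $\iota_1,\dots,\iota_m\in\mathcal I$ and a probability vector $p$ with
\[
\frac1{|\mathcal I|}\sum_{\iota\in\mathcal I}u_\iota^2\ =\ \sum_{j=1}^mp_j\,u_{\iota_j}^2\qquad\text{for all }u\in U.
\]
Let $T_j$ be the coordinate of $\Phi$ with index $\iota_j$. Then $\|T_j\|_\infty\leq s$. For $u=\Phi(e_{\mathbf i})$ the left-hand side is a value of $M_{k+w}$, so $\sum_jp_jT_j(e_{\mathbf i})^2\geq1-1/w$ for all $\mathbf i\in[n]^w$. This contradicts Proposition~\ref{prop:finite}. Hence $\|T\|_\infty>s$, that is, $\kappa(T)>n^{1/4}/6$.
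\end{proof}

\appendix
\section{Appendix}

We recall the standard argument for Lemma~\ref{lem:ellis}. The construction of the idempotent is due to Ellis and Numakura.

\subsection{Proof of Lemma~\ref{lem:ellis}}

By compactness and Zorn's lemma, $\mathcal E$ has a minimal nonempty closed left ideal $\mathcal L$, and $\mathcal L$ contains a minimal nonempty closed subsemigroup $\mathcal M$. Take $P\in\mathcal M$. The set $\mathcal MP$ is a closed subsemigroup of $\mathcal M$, so it equals $\mathcal M$. Hence $\{R\in\mathcal M:RP=P\}$ is nonempty. It is also a closed subsemigroup, so it equals $\mathcal M$, and $P^2=P$.

Clearly $P$ is an identity for the semigroup $P\mathcal EP$. Let $R\in P\mathcal EP\subseteq\mathcal L$. Then $\mathcal ER$ is a closed left ideal contained in $\mathcal L$, so $\mathcal ER=\mathcal L$. Thus $R'R=P$ for some $R'\in\mathcal E$, and $(PR'P)R=PR'R=P$. Every element of the monoid $P\mathcal EP$ has a left inverse, so it is a group. \qed

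\end{document}
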